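\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\LO}{\mathrm{LO}}
\newcommand{\amin}{a_{\mathsf{min}}}
\newcommand{\gmin}{g_{\mathsf{min}}}
\newcommand{\hmin}{h_{\mathsf{min}}}

\title{Ito's isolated orderings on amalgamated free products are lexicographic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ito's theorem on discrete isolated orderings of an amalgamated free product $G*_{A}H$. For a suitable choice of coset representatives, his ordering is the lexicographic ordering of the classical normal forms. The proof also gives a generating set of the positive cone.
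\end{abstract}

\maketitle

\section{Introduction}

A \emph{left ordering} of a group $G$ is a total ordering $<_G$ invariant under left multiplication. It is determined by its \emph{positive cone}, the semigroup $P(<_G)=\{g\in G \mid 1<_G g\}$, and it is \emph{discrete} if this cone has a least element. A finite subset of $G$ is a \emph{characteristic positive set} of $<_G$ if $<_G$ is the only left ordering for which all its elements are positive. The orderings that have such a set are called \emph{isolated}; they are the isolated points of the space $\LO(G)$ of left orderings \cite{si}.

A free product of two non-trivial groups has no isolated ordering \cite{ri}, but amalgamated products may have one. This is the case for the braid group $B_3$ \cite{dd}, for the groups $\langle x,y\mid x^p=y^q\rangle$ \cite{na,i1}, and for further amalgams over cyclic subgroups \cite{de,i2}. In \cite{i3}, Ito gave a construction in which the amalgamated subgroup need not be cyclic. The purpose of this note is to prove his theorem directly from the normal form theorem.

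The statement uses two notions from \cite{i3}. In both, $A$ is a subgroup of a group $G$ with a left ordering $<_G$.

\begin{definition}
A finite subset of $G$ is a \emph{characteristic positive set of $<_G$ relative to $A$} if $<_G$ is the only left ordering of $G$ that agrees with $<_G$ on $A$ and makes all elements of the subset positive. When such a subset exists, $<_G$ is \emph{relatively isolated} with respect to $A$.
\end{definition}

\begin{definition}
The subgroup $A$ is a \emph{stepping} for $<_G$ if, for every $g\in G$, the set $\{a\in A\mid a\leq_G g\}$ has a greatest element $a(g)$ and the set $\{a\in A\mid g<_G a\}$ has a least element $a_+(g)$.
\end{definition}

The ordering induced on a stepping is discrete, since $a_+(1)$ is its least positive element.

\begin{theorem}[Ito \cite{i3}]
\label{theorem:main}
Let $A$ be a common subgroup of $G$ and $H$, and let $<_G$ and $<_H$ be discrete left orderings of these groups such that
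\begin{enumerate}
\item[(a)] $<_G$ and $<_H$ induce the same ordering $<_A$ on $A$;
\item[(b)] $A$ is a stepping for $<_G$ and for $<_H$;
\item[(c)] $<_G$ is isolated, and $<_H$ is relatively isolated with respect to $A$.
\end{enumerate}
Write $\amin,\gmin,\hmin$ for the least positive elements of $A,G,H$, and put
\[ e_1=\hmin\amin^{-1}\gmin,\qquad e_2=\gmin\amin^{-1}\hmin. \]
Then $X=G*_AH$ has isolated orderings $<_X^{(1)}$ and $<_X^{(2)}$ such that, for $i=1,2$:
\begin{enumerate}
\item $<_X^{(i)}$ restricts to $<_G$ on $G$ and to $<_H$ on $H$.
\item For any characteristic positive set $\{g_1,\ldots,g_m\}$ of $<_G$ and any characteristic positive set $\{h_1,\ldots,h_n\}$ of $<_H$ relative to $A$, the set $\{g_1,\ldots,g_m,h_1,\ldots,h_n,e_i\}$ is a characteristic positive set of $<_X^{(i)}$.
\item $<_X^{(i)}$ is discrete, and its least positive element is $e_i$.
\item $A$ is a stepping for $<_X^{(i)}$.
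\end{enumerate}
\end{theorem}

Ito's proof, the only one we know of, follows the extension method of Bludov and Glass \cite{bg}. It builds the ordering on successive terms of a filtration of $X$, by inserting new ordered sets into the gaps of the previous term. The first three stages are treated separately, and three auxiliary properties are then carried through an induction.

We define the ordering in one step. We take coset representatives for $A$ just \emph{below} $1$ in $G$ and just \emph{above} $1$ in $H$, and compare normal forms lexicographically. With this choice, $X$ is a lexicographic product with first factor $G$, and also one with first factor $H$. This gives left invariance at once, and (1), (3) and (4) can be read off. Property (2) comes down to two chains of inequalities.

\begin{remark}
Several ingredients have precedents. Representatives lying between consecutive elements of $A$ are used for cyclic $A$ in \cite{i2}, and the corresponding intervals appear in \cite{i3}. Our uniqueness argument is a ping-pong argument. Ito already pointed out the ping-pong behaviour of his ordering, and our starting inequality is his condition [B2]; see \cite{mr,mmrt} for the link between ping-pong and isolated orderings of other groups. Studying the action of each factor on normal forms goes back to van der Waerden \cite{vdw}, and other explicit orderings of free products are given in \cite{ds}. What we add is the choice of representatives on opposite sides of $1$ and the lexicographic description that results. No result of these papers is used below.
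\end{remark}

The introduction of \cite{i3} asks for a generating set of the positive cone of $<_X^{(i)}$, and for conditions under which this cone is finitely generated. The same proof supplies a generating set and a sufficient condition.

\begin{corollary}
\label{cor:cone}
The semigroup $P(<_X^{(i)})$ is generated by $P(<_G)\cup P(<_H)\cup\{e_i\}$. In particular, it is finitely generated if $P(<_G)$ is finitely generated and $P(<_H)$ is generated by $P(<_A)$ and finitely many further elements.
\end{corollary}

\section{Construction of isolated orderings}

We keep the notation of Theorem \ref{theorem:main} and construct $<_X\,=\,<_X^{(1)}$. Hypothesis (c) is not used until the proof of the theorem itself, and the cases $A=G$ and $A=H$ are allowed.

If a left ordering has least positive element $u$, then by left invariance $xu$ is the immediate successor of $x$, and $xu^{-1}$ is its immediate predecessor. We use this freely in $A$, $G$ and $H$.

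Products of totally ordered sets are ordered lexicographically, the leftmost coordinate being compared first. For subsets $U,V,Y$ of $X$, each given a total ordering, we write
\[ Y\cong U\times V \]
if the multiplication $(u,v)\mapsto uv$ is an isomorphism of ordered sets from $U\times V$ to $Y$. For this it suffices that it be strictly increasing with image $Y$. The same notation is used with three factors.

Our coset representatives are the intervals
\[ S=\{s\in G\mid \amin^{-1}<_G s\leq_G 1\},\qquad T=\{t\in H\mid 1\leq_H t<_H\amin\}, \]
ordered by $<_G$ and $<_H$ respectively. Note that $\max S=1=\min T$. Their other endpoints are
\[ s_0=\min S=\amin^{-1}\gmin,\qquad t_0=\max T=\amin\hmin^{-1}. \]

\begin{lemma}
\label{lemma:factors}
$G\cong A\times S$ and $H\cong A\times T$.
\end{lemma}

\begin{proof}
For $a\in A$, left multiplication by $a$ maps $S$ and $T$ increasingly onto
\[ aS=\{g\in G\mid a\amin^{-1}<_G g\leq_G a\},\qquad aT=\{h\in H\mid a\leq_H h<_H a\amin\}. \]
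These are the half-open intervals between consecutive elements of $A$. So if $a<_A a'$, then $aS$ lies entirely below $a'S$, and $aT$ lies entirely below $a'T$. By (b) the intervals cover $G$ and $H$: we have $g\in gS$ for $g\in A$, $g\in a_+(g)S$ for $g\in G-A$, and $h\in a(h)T$ for $h\in H$.
\end{proof}

By a \emph{word} we mean a finite, possibly empty, sequence $r_1\cdots r_k$ whose letters are taken alternately from $S-\{1\}$ and $T-\{1\}$, beginning with either set. Let $W$ be the set of words. The only outside result we need is the normal form theorem \cite[Chapter I, \S1.2, Theorem 1]{se}:
\begin{quote}
\emph{If $S\subset G$ and $T\subset H$ are systems of representatives of the right cosets of $A$, both containing $1$, then each element of $G*_AH$ equals $ar_1\cdots r_k$ for a unique $a\in A$ and a unique word $r_1\cdots r_k$.}
\end{quote}
It applies by Lemma \ref{lemma:factors}. We therefore regard $W$ as a subset of $X$, the empty word being $1$.

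\begin{definition}
\label{def:order}
Order $S\cup T$ by joining the ordered sets $S$ and $T$ at their common point $1$, so that $s\leq 1\leq t$ for $s\in S$ and $t\in T$. Order $W$ by comparing the infinite sequences $(r_1,\ldots,r_k,1,1,\ldots)$ at the first place where they differ. Finally, let $<_X$ be the total ordering of $X$ for which
\[ X\cong A\times W. \]
\end{definition}

Put $W_+=\{w\in W\mid w\geq 1\}$ and $W_-=\{w\in W\mid w\leq 1\}$. Thus $W_+$ consists of the empty word and the words with first letter in $T$, and $W_-$ consists of the empty word and the words with first letter in $S$. The next lemma is the reason for placing $S$ and $T$ on opposite sides of $1$.

\begin{lemma}
\label{lemma:words}
$W\cong S\times W_+$ and $W\cong T\times W_-$.
\end{lemma}

\begin{proof}
By the definition of the ordering of $W$, splitting off the first letter gives
\[ \{w\in W\mid w<1\}\cong (S-\{1\})\times W_+. \]
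The remaining words lie above these and form $W_+\cong\{1\}\times W_+$. Since $1=\max S$, the two pieces fit together to give $W\cong S\times W_+$. In the same way, $\{w\in W\mid w>1\}\cong(T-\{1\})\times W_-$, the remaining words lie below these and form $W_-\cong\{1\}\times W_-$, and $1=\min T$.
\end{proof}

Lexicographic products are associative, so the two lemmas give
\begin{equation}
\label{eqn:key}
X\cong A\times S\times W_+\cong G\times W_+,\qquad\quad X\cong A\times T\times W_-\cong H\times W_-.
\end{equation}

\begin{proposition}
\label{prop:exist}
The ordering $<_X$ is a left ordering extending $<_G$ and $<_H$. Its least positive element is $e_1$, and $A$ is a stepping for it.
\end{proposition}

\begin{proof}
In the coordinates $X\cong G\times W_+$, left multiplication by $g\in G$ is the map $(g',w)\mapsto(gg',w)$, which preserves the ordering. The coordinates $X\cong H\times W_-$ show the same for $H$. Since $G$ and $H$ generate $X$, the ordering $<_X$ is left invariant. Taking $w=1$ in either system of coordinates shows that it extends $<_G$ and $<_H$.

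As $W\cong S\times W_+$, the least word is $(\min S)(\min W_+)=s_0$. Hence $\min W_-=s_0$, while $\max W_-=1$. The immediate successor of $(1,1)$ in $H\times W_-$ is therefore $(\hmin,s_0)$. So the least positive element of $X$ is $\hmin s_0=e_1$.

Finally, let $x=aw$ with $a\in A$ and $w\in W$. By Definition \ref{def:order}, we have $a\leq_X x<_X a\amin$ if $w\geq1$, and $a\amin^{-1}<_X x<_X a$ if $w<1$. In both cases the two bounds are consecutive elements of $A$, so they are $a(x)$ and $a_+(x)$.
\end{proof}

We turn to uniqueness. It costs nothing to allow partial orderings here, and doing so will give Corollary \ref{cor:cone}.

\begin{proposition}
\label{prop:unique}
Let $<'$ be a left-invariant strict partial ordering of $X$ that extends $<_G$ and $<_H$ and satisfies $1<'e_1$. Then $<'$ is equal to $<_X$.
\end{proposition}

\begin{proof}
Since $e_1=t_0^{-1}\gmin=\hmin s_0$, the inequality $1<'e_1$ gives $t_0<'\gmin$ and $\hmin^{-1}<'s_0$. We show by induction on the length of words that
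\begin{equation}
\label{eqn:pingpong}
1\leq' w<'\gmin\quad(w\in W_+),\qquad\quad \hmin^{-1}<'w\leq'1\quad(w\in W_-).
\end{equation}
Both statements hold for the empty word. A non-empty word in $W_+$ has the form $tw$ with $t\in T-\{1\}$ and $w\in W_-$. Multiplying the inequalities for $w$ on the left by $t$, and using $1<_H t\leq_H t_0$, we get
\[ 1\leq' t\hmin^{-1}<'tw\leq' t\leq' t_0<'\gmin. \]
A non-empty word in $W_-$ has the form $sw$ with $s\in S-\{1\}$ and $w\in W_+$. Multiplying the inequalities for $w$ on the left by $s$, and using $s_0\leq_G s<_G 1$, we get
\[ \hmin^{-1}<'s_0\leq' s\leq' sw<'s\gmin\leq'1. \]
This proves (\ref{eqn:pingpong}).

Now let $1<_X x$. By (\ref{eqn:key}), $x=gw$ with $1\leq_G g$ and $w\in W_+$. Then (\ref{eqn:pingpong}) gives $1\leq' g\leq' gw=x$, so $1<'x$. By left invariance, $y<_X z$ implies $y<'z$ for all $y,z\in X$. As $<_X$ is total, the two orderings coincide.
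\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $<_X^{(1)}$ be $<_X$. The hypotheses used so far are symmetric in $G$ and $H$. Exchanging the two groups thus gives an ordering $<_X^{(2)}$ for which Propositions \ref{prop:exist} and \ref{prop:unique} hold with $e_2$ in place of $e_1$. Proposition \ref{prop:exist} gives (1), (3) and (4) for both orderings.

For (2), the elements $g_1,\ldots,g_m,h_1,\ldots,h_n,e_i$ are $<_X^{(i)}$-positive by (1) and (3). Let $<'$ be any left ordering of $X$ for which they are positive. Because $g_1,\ldots,g_m$ are positive, $<'$ restricts to $<_G$ on $G$, and hence to $<_A$ on $A$. Because $h_1,\ldots,h_n$ are positive, it then restricts to $<_H$ on $H$. By Proposition \ref{prop:unique}, $<'$ is $<_X^{(i)}$. This proves (2). By (c), sets $\{g_1,\ldots,g_m\}$ and $\{h_1,\ldots,h_n\}$ as in (2) exist, so both orderings are isolated.
\end{proof}

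\begin{proof}[Proof of Corollary \ref{cor:cone}]
Let $Q$ be the semigroup generated by $P(<_G)\cup P(<_H)\cup\{e_i\}$. It is contained in $P(<_X^{(i)})$, so $1\notin Q$. Hence the rule $x<'y\iff x^{-1}y\in Q$ defines a left-invariant strict partial ordering. It satisfies the hypotheses of Proposition \ref{prop:unique}, so $Q=P(<_X^{(i)})$. The second assertion follows because $P(<_A)\subset P(<_G)$.
\end{proof}

\begin{remark}
Property (2) determines $<_X^{(i)}$, so our orderings are the ones constructed in \cite{i3}. Definition \ref{def:order} gives a simple test for their signs. An element with normal form $ar_1\cdots r_k$ is $<_X^{(1)}$-positive exactly when $1<_A a$, or when $a=1$, $k\geq1$ and $r_1\in T$.
\end{remark}

We end with the smallest instance of the construction.

\begin{example}
Let $X=\langle x,y\mid x^p=y^q\rangle$ with $p,q\geq2$. Take $G=\langle y\rangle$ and $H=\langle x\rangle$, ordered so that $y$ and $x$ are positive, and let $A$ be generated by $x^p=y^q$. Then
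\[ S=\{y^{1-q},\ldots,y^{-1},1\},\qquad T=\{1,x,\ldots,x^{p-1}\},\qquad e_1=xy^{1-q}. \]
Since $x=e_1y^{q-1}$, Corollary \ref{cor:cone} shows that $y$ and $xy^{1-q}$ generate the positive cone of $<_X^{(1)}$. This recovers the isolated orderings of \cite{na,i1}.
\end{example}

\begin{thebibliography}{99}

\bibitem{bg} V. Bludov and A. Glass,
\emph{Word problems, embeddings, and free products of right-ordered groups with amalgamated subgroup},
Proc. London Math. Soc. \textbf{99} (2009), 585--608.

\bibitem{de} P. Dehornoy,
\emph{Monoids of $O$-type, subword reversing, and ordered groups},
J. Group Theory \textbf{17} (2014), 465--524.

\bibitem{ds} W. Dicks and Z. \v{S}uni\'c,
\emph{Orders on trees and free products of left-ordered groups},
Canad. Math. Bull. \textbf{63} (2020), 335--347.

\bibitem{dd} T. Dubrovina and N. Dubrovin,
\emph{On braid groups},
Sb. Math. \textbf{192} (2001), 693--703.

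\bibitem{i1} T. Ito,
\emph{Dehornoy-like left orderings and isolated left orderings},
J. Algebra \textbf{374} (2013), 42--58.

\bibitem{i2} T. Ito,
\emph{Construction of isolated left orderings via partially central cyclic amalgamation},
Tohoku Math. J. \textbf{68} (2016), 49--71; arXiv:1107.0545.

\bibitem{i3} T. Ito,
\emph{Isolated orderings on amalgamated free products},
Groups Geom. Dyn. \textbf{11} (2017), 121--138. References are to the version arXiv:1405.1163.

\bibitem{mmrt} D. Malicet, K. Mann, C. Rivas and M. Triestino,
\emph{Ping-pong configurations and circular orders on free groups},
Groups Geom. Dyn. \textbf{13} (2019), 1195--1218.

\bibitem{mr} K. Mann and C. Rivas,
\emph{Group orderings, dynamics, and rigidity},
Ann. Inst. Fourier \textbf{68} (2018), 1399--1445.

\bibitem{na} A. Navas,
\emph{A remarkable family of left-ordered groups: central extensions of Hecke groups},
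J. Algebra \textbf{328} (2011), 31--42.

\bibitem{ri} C. Rivas,
\emph{Left-orderings on free products of groups},
J. Algebra \textbf{350} (2012), 318--329.

\bibitem{se} J.-P. Serre,
\emph{Trees},
Springer-Verlag, 1980.

\bibitem{si} A. Sikora,
\emph{Topology on the spaces of orderings of groups},
Bull. London Math. Soc. \textbf{36} (2004), 519--526.

\bibitem{vdw} B. L. van der Waerden,
\emph{Free products of groups},
Amer. J. Math. \textbf{70} (1948), 527--528.

\end{thebibliography}
\end{document}
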